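\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\Id{\mathrm{Id}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\Div{\operatorname{div}}
\newcommand\supp{\operatorname{supp}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\fg{\mathfrak{g}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Recurrent waves]{Recurrent waves on Riemannian scattering spaces without an asymptotic cone}
\author{Claude}
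\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that scattering can fail completely for metrics which satisfy symbol estimates of order zero but do not converge to a cone. Let $g_0$ be Euclidean, or have a conic end, in dimension $n\geq 3$, and let $g=e^{2h}g_0$ with $h$ a symbol of order zero. If $\sup r|\nabla h|<1$, every finite energy wave decays locally. If $1$ is replaced by any larger constant, then for generic $h$, with $\sup|h|$ as small as one likes, every finite energy wave returns to its initial state along a sequence of times tending to infinity. The main step is to show that distant, slowly varying lenses can transform the radiation field by an arbitrary frequency dependent unitary operator.
\end{abstract}

\maketitle

\section{Introduction and results}

This paper concerns the hypothesis at spatial infinity under which resolvent estimates, and thus the decay of waves, are proved on Euclidean and conic spaces. That hypothesis has two parts: the coefficients satisfy scale invariant (symbol) estimates, and they converge to those of a cone. We show that with the first part alone it can happen, and is indeed typical, that no wave disperses. We also find the exact size of the first derivative at which this sets in.

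We first describe what is known when both parts hold. Let $g$ be a metric on $\RR^n$, $n\geq 3$, differing from the Euclidean one by a symbol of order $-\delta<0$. The non-negative Laplacian $\Delta_g$ then has purely absolutely continuous spectrum. Its resolvent has boundary values between weighted spaces, and these stay bounded down to zero energy; see Bony and H\"afner \cite{BH}, and Jensen and Kato \cite{JK} for potentials. On asymptotically conic spaces the corresponding results are due to Melrose \cite{Me} at positive energies, and to Guillarmou and Hassell \cite{GH} and Rodnianski and Tao \cite{RT} near zero. Vasy \cite{Va} obtained them in a lossless Fredholm form. Low energy analysis of this kind underlies the sharp decay theorems of Bouclet and Burq \cite{BB} and Hintz \cite{Hi}. Trapped geodesics slow the decay but cannot prevent it: every finite energy wave leaves every compact set \cite{RT}, and regular localized data do so at least at a logarithmic rate \cite{Bu,Mos}.

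In \cite{Va} the question is raised which features of Euclidean space such results rely on. There are positive results in more general settings, for instance for a refractive index with a direction dependent limit \cite{PV} and for convex ends \cite{IS}. Here we keep the class of metrics in which \cite{Va} is set, namely scattering metrics which are symbolic of order $0$, and drop only the convergence at infinity.

So let $(M,g_0)$ be a complete connected Riemannian manifold of dimension $n\geq 3$ which, outside a relatively compact open set, is
\[
[1,\infty)_r\times Y,\qquad g_0=dr^2+r^2g_Y,
\]
with $(Y,g_Y)$ closed and connected. We put $r=1$ on the rest of $M$, and $d=n-1$. Euclidean space is an example. For real $h\in C^\infty(M)$ let
\[
g=e^{2h}g_0,\qquad [h]_j=\sup_M r^j|\nabla^jh|,
\]
where the connection and the norm are those of $g_0$. We write $h\in S^0$ if all the $[h]_j$ are finite. Given positive constants $C_0,C_1,\ldots$, the set
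\[
\cB=\{h:\ [h]_j\leq C_j\ \text{for all}\ j\geq 0\}
\]
is a compact metrizable space for $C^\infty$ convergence on compact sets. Finally, $U(t)$ denotes the solution group of $(\pa_t^2+\Delta_g)u=0$ on the energy space. This is the completion of $\cD=C_c^\infty(M;\RR)^2$ in the norm whose square is $\int(|du_0|_g^2+|u_1|^2)\,dg$.

Our main theorem is the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] Suppose $h\in S^0$ and $\limsup_{r\to\infty}r|\nabla h|<1$. Then $\Delta_g$ has purely absolutely continuous spectrum, and the energy of every finite energy wave in every compact set tends to $0$ as $t\to\infty$.
\item[(ii)] Let $C_0>0$ and $C_1>1$. There are constants $C_2,C_3,\ldots$, which may be taken to exceed any given sequence, such that for all $h$ in a dense $G_\delta$ subset of $\cB$ there are times $T_m,T_m'\to\infty$ with
\begin{equation}\label{eq:rec}
U(T_m)\to\Id\ \text{strongly},\qquad U(T_m')\to 0\ \text{weakly}.
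\end{equation}
For these $h$ the spectrum of $\Delta_g$ is $[0,\infty)$ and is purely singular continuous.
\end{enumerate}
\end{thm}

Thus in case (ii) every wave comes back to its initial state, in the energy norm, along one and the same sequence of times. Part (i) follows from the classical methods of Mourre \cite{Mou} and Kato \cite{Ka}. It is included because it shows that the constant $1$ in (ii) is sharp.

\begin{rem}
The metrics in (ii) are bi-Lipschitz equivalent to $g_0$, with constant $e^{C_0}$ arbitrarily close to $1$. They have Euclidean volume growth, and their curvature satisfies $|\nabla^j\mathrm{Rm}|=O(r^{-2-j})$. They inherit the Hardy and Sobolev inequalities from $g_0$, and they carry no non-zero decaying harmonic functions, so there are no bound or half-bound states at zero energy. To our knowledge no metric of this symbolic type was known to lack absolutely continuous spectrum.
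\end{rem}

\begin{rem}
We make no assertion about the borderline case $C_1=1$, about the size of the return times, or about which geodesics of these metrics are trapped.
\end{rem}

The standard estimates therefore fail on every energy interval and for every solution.

\begin{cor}\label{cor:fail}
Let $h$ be as in Theorem~\ref{thm:main}(ii). For every non-empty open interval $I\subset(0,\infty)$ and every $k\geq 0$,
\[
\sup_{\lambda\in I,\ 0<\ep<1}\|r^{-k}(\Delta_g-\lambda-i\ep)^{-1}r^{-k}\|_{L^2\to L^2}=\infty.
\]
For every non-zero finite energy wave there is a compact set in which its energy neither tends to $0$ nor is integrable in time. No such wave lies in $L^p([0,\infty);L^q(M))$ with $1\leq p<\infty$, $1\leq q\leq\infty$.
\end{cor}

If $h\in S^0$ tends to $0$ at infinity, then so does $r|\nabla h|$, by interpolation, and (i) applies. An arbitrarily small loss in the higher symbol estimates allows recurrence even for metrics which do converge to the cone.

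\begin{thm}\label{thm:conv}
Let $\omega:[1,\infty)\to[1,\infty)$ tend to infinity. There is $h\in C^\infty(M)$ such that, as $r\to\infty$,
\[
h\to 0,\qquad \limsup r|\nabla h|\leq 1,\qquad |\nabla^jh|=O(\omega(r)r^{-j})\quad(j\geq 2),
\]
and such that \eqref{eq:rec} holds and $\Delta_g$ has purely singular continuous spectrum.
\end{thm}

Both theorems come from a statement about radiation fields. If $h$ has compact support, a wave with data $\psi$ is described for large times by its Friedlander radiation field $\cR_h\psi$. After a Fourier transform in retarded time this is an element of $L^2((0,\infty)_\sigma;L^2(Y))$; see Section~\ref{sec:background}. Let $\cU$ be the group of measurable families $G=(G(\sigma))_{\sigma>0}$ of unitary operators on $L^2(Y)$, acting on this space. A stationary lossless device which does not reflect can only change the radiation field by an element of $\cU$. We show that there is no other restriction, even if the device has to satisfy symbol estimates.

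\begin{thm}\label{thm:univ}
Let $\cB$ be as in Theorem~\ref{thm:main}(ii). Let $G\in\cU$, $h\in C_c^\infty(M;\RR)$, $\psi_1,\ldots,\psi_m\in\cD$, $\rho>1$ and $\ep>0$. There is $b\in\cB$, compactly supported in $\{r>\rho\}$, such that
\[
\|\cR_{h+b}\psi_i-G\,\cR_h\psi_i\|<\ep,\qquad i=1,\ldots,m.
\]
\end{thm}

\begin{rem}
Singular spectrum produced by sparse barriers goes back to Pearson \cite{Pe}. Its genericity is due to Simon \cite{Si1}, who also treated a class of metrics on a cylinder \cite{Si2}. Generic recurrence is familiar in ergodic theory under the name of rigidity \cite{KS}. Jitomirskaya and Liu \cite{JL} embedded dense point spectrum in the absolutely continuous spectrum of manifolds whose curvature decays roughly like $1/r$. Recently Becker and Yang \cite{BY} used lenses to produce pure point spectrum and disprove Simon's $L^2$ conjecture for potentials. These examples lie outside the symbol class considered here.

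Two ideas behind Theorem~\ref{thm:univ} come from other fields. For finitely many modes at a single frequency it is known in optics that phase plates and Fourier transforms generate all unitary matrices \cite{Mor}. The use of Lie brackets to control a continuum of parameter values independently is the method of ensemble control \cite{LK}.
\end{rem}

We now explain the proof. A symbol is nearly constant on the scale of a wavelength when $r$ is large, so it cannot act as a barrier. One can turn an open set of rays around, and this is where $C_1>1$ enters, since a circle of radius $r$ has curvature $1/r$. This does not reassemble the wave, however. For that one has to undo the scattering by the interior of $M$, which depends on the frequency in an uncontrolled way, whereas geometric optics does not see the frequency.

The key observation is that diffraction can be made to occur at arbitrarily large $r$ within a fixed bounded subset of $S^0$. We collimate the wave at radius $R$, let it travel a distance comparable to $R^2$, and then widen it again along an unstable ray. The net effect is a free Schr\"odinger propagator with Planck constant $1/\sigma$. A commutator computation shows that this operator and direction dependent time delays generate a dense subgroup of $\cU$. We use this to shape the wave into two beams which are time reversals of each other, and send them around a loop in opposite directions. When they meet, $\pa_tu$ nearly vanishes everywhere, so the wave then retraces its history.

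Section~\ref{sec:background} recalls radiation fields and geometric optics. Section~\ref{sec:lens} constructs the lenses. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}(ii), Corollary~\ref{cor:fail} and Theorems~\ref{thm:conv} and \ref{thm:univ}. Finally, Section~\ref{sec:below} proves Theorem~\ref{thm:main}(i).

\section{Background}\label{sec:background}

From now on gradients, divergences, scalar products and the norm $\|\cdot\|$ of functions on $M$ refer to $g_0$, unless stated otherwise. We fix a smooth non-decreasing function $\eta$ on $\RR$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let
\[
\Box_h=e^{2h}(\pa_t^2+\Delta_g)=e^{2h}\pa_t^2-L,\qquad L=\Div\nabla+(n-2)\nabla h\cdot\nabla,
\]
and write $\pa v=(\pa_tv,\nabla v)$. For smooth, spatially compactly supported $v$ we have the energy inequality
\begin{equation}\label{eq:energy}
\|\pa v(t)\|\leq C\Big(\|\pa v(t')\|+\int_{t'}^t\|\Box_hv(s)\|\,ds\Big),\qquad t\geq t',
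\end{equation}
where $C$ depends only on $n$ and $\sup|h|$. With $\Lambda=\Delta_g^{1/2}$, the map $(u_0,u_1)\mapsto\Lambda u_0+iu_1$ is a real linear isometry of the energy space onto the complex space $L^2(M,dg)$. It turns $U(t)$ into $e^{-it\Lambda}$.

A \emph{profile} is a real function $F\in L^2(\RR_s\times Y)$. We identify it with $\hat F\in L^2((0,\infty);L^2(Y))$ through
\[
F(s,y)=\re\int_0^\infty e^{-i\sigma s}\hat F(\sigma,y)\,d\sigma,\qquad \|F\|^2=\pi\int_0^\infty\|\hat F(\sigma)\|^2\,d\sigma .
\]
Thus $F(s-p(y),y)$ corresponds to $e^{i\sigma p}\hat F$, and $F(-s,y)$ to the complex conjugate of $\hat F$. Put
\[
E_tF=1_{\{r>1\}}\,r^{-d/2}F(t-r,y)\,(1,-\pa_r).
\]
Then $\|E_tF\|$ increases to $\sqrt2\|F\|$ as $t\to\infty$.

We use the following theorem of Friedlander \cite{Fr1,Fr2} and S\'a Barreto \cite{SB}. Let $h$ have compact support, and let $u$ be the wave with data $\psi\in\cD$. Then $r^{d/2}u(s+r,r,y)$ is smooth in $(s,1/r,y)$ up to $1/r=0$. The $s$-derivative of its boundary value is a profile $\cR_h\psi$, and the energy of $\psi$ equals $2\|\cR_h\psi\|^2$. Clearly $\cR_hU(t)=e^{-i\sigma t}\cR_h$. It follows that
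\begin{equation}\label{eq:rad}
\|\pa u(t)-E_t\cR_h\psi\|\to 0,\qquad t\to\infty.
\end{equation}
Indeed, smoothness gives the convergence on each region $|t-r|\leq s_0$, and the energy identity shows that the remaining energy is small when $s_0$ is large.

A \emph{shell} is a real $b\in C_c^\infty(M)$ which vanishes on $\{r=1\}$. We also regard shells as functions on the cone $(0,\infty)\times Y$, vanishing for $r\leq 1$. For any function $b$ on the cone we write $b_R(r,y)=b(r/R,y)$. For a shell and $R\geq 1$ we have $[b_R]_j=[b]_j$.

\begin{lemma}\label{lem:transfer}
Fix $h\in C_c^\infty(M;\RR)$ and $\psi\in\cD$. Let $b$ be a shell supported in $\{r\geq R\}$ with $|b|\leq C_0$, and let $u$ solve $\Box_{h+b}u=0$ with data $\psi$. For $R$ large, any profile $F$, any smooth spatially compactly supported $v$, and $t\geq R/2$,
\begin{equation}\label{eq:transfer}
\begin{aligned}
\|\pa u(t)-\pa v(t)\|\leq C\Big(&\|\cR_h\psi-F\|+\|\pa v(R/2)-E_{R/2}F\|\\
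&+\int_{R/2}^t\|\Box_{h+b}v(s)\|\,ds\Big)+o(1).
\end{aligned}
\end{equation}
Here $C$ depends only on $n$ and $\max(\sup|h|,C_0)$, and $o(1)\to0$ as $R\to\infty$, uniformly in $b,F,v,t$. If $\|\pa v(t)-E_tF'\|\to 0$ as $t\to\infty$, then the right hand side with $t=\infty$ bounds $\|\cR_{h+b}\psi-F'\|$.
\end{lemma}

\begin{proof}
By finite speed of propagation, $u$ agrees with the wave for $h$ up to time $R/2$. Apply \eqref{eq:rad} at that time, and then \eqref{eq:energy} to $u-v$. The last statement follows from \eqref{eq:rad} for $h+b$.
\end{proof}

All our approximate solutions $v$ are supported in $r\geq R/8$, where $h=0$ for large $R$. They are based on the following identity. If $a=a(s,x)$ and $\phi=\phi(x)$, $x\in M$, then
\begin{equation}\label{eq:wkb}
\Box_b\big(a(t-\phi,x)\big)=(e^{2b}-|\nabla\phi|^2)a_{ss}+(2\nabla\phi\cdot\nabla+L\phi)a_s-La.
\end{equation}
On the right, $L$ is formed with $b$, the derivatives in $x$ are taken at fixed $s$, and then $s=t-\phi$.

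We recall the standard way of using \eqref{eq:wkb}. Let $b$ be a shell and let $|\nabla\phi|=e^b$ on an open subset $\Omega$ of the cone. Suppose $\Omega$ is foliated by gradient lines of $\phi$ which start as the segments $(0,1)\times\{y\}$, with $y$ in an open set $K\subset Y$, and suppose $\phi=r$ on these segments. Let $\Pi:\Omega\to K$ label the lines. Let $A$ solve $(2\nabla\phi\cdot\nabla+L\phi)A=0$, with $A=r^{-d/2}$ on the initial segments. For real $f\in C_c^\infty(\RR\times K)$ put
\begin{equation}\label{eq:go}
v=R^{-d/2}A_R\,f(t-R\phi_R,\Pi_R).
\end{equation}
In $\Box_{b_R}v$ only the last term of \eqref{eq:wkb} survives.

The equation for $A$ says that $e^{(n-2)b}A^2\nabla\phi$ is divergence free. Suppose that the line labelled $y$ ends as a radial segment in the direction $\kappa(y)$, in a region where $\phi=\mathrm{const}\pm r$. Conservation of flux then gives, in that region,
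\begin{equation}\label{eq:flux}
A\,f(s,\Pi)=r^{-d/2}(\kappa_*f)(s,y),
\end{equation}
where $\kappa_*:L^2(K)\to L^2(\kappa(K))$ is the unitary push-forward. Note also that the functions $\pa_sf$ are dense among the profiles supported in $\RR\times K$.

\section{Lens estimates}\label{sec:lens}

In this section $C_0>0$ and $C_1>1$ are fixed, and $h\in C_c^\infty(M;\RR)$ and $\psi\in\cD$ are arbitrary. We construct four kinds of shells. The first delays the wave by an amount depending on the direction.

\begin{lemma}\label{lem:plate}
For real $p\in C^\infty(Y)$ let $b^p=\eta'(r)p(y)$. Then
\[
\cR_{h+R^{-1}b^p_R}\,\psi\to e^{i\sigma p}\,\cR_h\psi,\qquad R\to\infty.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:wkb} with $b=R^{-1}b_R^p$, $\phi=r+\eta(r/R)p(y)$ and $a=r^{-d/2}f(s,y)$, where $f\in C_c^\infty(\RR\times Y)$. Uniformly in $R$,
\[
e^{2b}-|\nabla\phi|^2=O(r^{-2}),\qquad \nabla\phi=\pa_r+O(r^{-1}),\qquad L\phi=d/r+O(r^{-2}).
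\]
So $v=a(t-\phi,x)$ satisfies $\Box_bv=O(r^{-d/2-2})$ and is supported in $|t-r|\leq C$. Hence $\|\Box_bv(t)\|=O(t^{-2})$. Moreover $\pa v(R/2)-E_{R/2}f_s\to0$ as $R\to\infty$, and $\pa v(t)-E_t(e^{i\sigma p}f_s)\to0$ as $t\to\infty$. Apply Lemma~\ref{lem:transfer} with $f_s$ close to $\cR_h\psi$.
\end{proof}

The next two lenses are described in a chart. Since $Y$ is connected, it has a Morse function $q$ with a single local minimum $y_0$. After composing with a diffeomorphism and adding a constant, we may assume that $q=|\zeta|^2/2$ near $y_0$, where $\zeta$ are geodesic normal coordinates. Let $\Phi_\beta$, $\beta\in\RR$, be the flow of $\nabla_Yq$. By the Gauss lemma $\nabla_Yq=\zeta\cdot\pa_\zeta$ near $y_0$.

The rule $\zeta\circ\Phi_\beta=e^\beta\zeta$ therefore extends $\zeta$ to a diffeomorphism from the unstable manifold of $y_0$ onto $\RR^d$. The complement of this manifold is a finite union of unstable manifolds of positive codimension, so it has measure zero. Multiplying by the square root of the Riemannian density, we identify
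\[
L^2(Y)=L^2(\RR^d_\zeta).
\]
The push-forward by $\Phi_{\log\delta}$ becomes the dilation $D_\delta f(\zeta)=\delta^{-d/2}f(\zeta/\delta)$.

\begin{lemma}\label{lem:dil}
Let $\delta\in\{1/2,2\}$. For all large $\ell$ there are shells $b^\ell$ and unitary operators $G_\ell$ on $L^2(Y)$ such that $[b^\ell]_j\leq c_j/\ell$ with $c_j$ independent of $\ell$, $G_\ell\to D_\delta$ strongly as $\ell\to\infty$, and
\[
\cR_{h+b^\ell_R}\,\psi\to G_\ell\,\cR_h\psi,\qquad R\to\infty.
\]
\end{lemma}

\begin{proof}
Put $\beta=\log\delta$, $\rho=\ell^{-1}\log r$, and
\[
\phi=r\big(1+\ell^{-1}\beta\eta'(\rho)q(y)\big),\qquad b^\ell=\log|\nabla\phi|.
\]
The function $\phi/r-1$ is $O(1/\ell)$ together with all its derivatives in $\log r$ and $y$. This gives the bounds on $b^\ell$. The gradient lines of $\phi$ are radial for $\rho\notin[1,2]$, and satisfy
\[
\frac{dy}{d\rho}=\frac{\beta\eta'(\rho)}{\pa_r\phi}\nabla_Yq .
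\]
As $\pa_r\phi\to 1$ smoothly in $(\rho,y)$, the map $\kappa_\ell$ from initial to final directions converges smoothly to $\Phi_\beta$. Let $G_\ell=(\kappa_\ell)_*$.

Fix $\ell$ and take $v$ as in \eqref{eq:go} with $K=Y$. For $t\geq R/2$ the support of $v(t)$ has volume $O(t^d)$, and on it $r$ is comparable to $t$ and $La=O(r^{-d/2-2})$. So $\|\Box_{b_R^\ell}v(t)\|=O(t^{-2})$. Now use \eqref{eq:flux} and Lemma~\ref{lem:transfer} as before.
\end{proof}

The third lens is the one that distinguishes frequencies. With $D=-i\pa_\zeta$, let
\[
S=e^{-i|D|^2/(2\sigma)}\in\cU .
\]

\begin{prop}\label{prop:fresnel}
There are shells $b^{\delta,R}$, defined for $0<\delta\leq1$ and $R\geq R_0(\delta)$ and supported in $\{r\geq R\}$, with the following properties. They form a bounded subset of $S^0$, with $[b^{\delta,R}]_0\leq C_0$ and $[b^{\delta,R}]_1\leq 1$. If $\hat F\in C_c^\infty((0,\infty)\times\RR^d)$, then
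\[
\limsup_{R\to\infty}\|\cR_{h+b^{\delta,R}}\psi-D_\delta SF\|\leq C\big(\|\cR_h\psi-D_\delta F\|+e_F(\delta)\big).
\]
Here $C$ depends only on $n$ and $\max(\sup|h|,C_0)$, while $e_F(\delta)$ is independent of $h,\psi$ and tends to $0$ as $\delta\to0$.
\end{prop}

\begin{proof}
\emph{The metric.} Let $\chi\in C_c^\infty(\{|\zeta|<2\})$ be $1$ for $|\zeta|\leq1$. For small $\theta>0$ and for $Z\geq 2R$ put
\begin{gather*}
q_\theta=\tfrac12|\zeta|^2\chi(\zeta/\theta),\qquad \nu(r)=-\eta(r/R)+2\eta(r/Z)-\eta(rR/Z^2),\\
\phi=r(1+\nu q_\theta),\qquad b=\log|\nabla\phi|.
\end{gather*}
Then $|\nu|\leq1$, and $\nu$ is supported in $J=[R,2Z^2/R]$. It equals $-1$ on $[2R,Z]$ and $1$ on $[2Z,Z^2/R]$. Each $(r\pa_r)^j\nu$ is bounded independently of $R,Z$. We have
\[
|\nabla\phi|^2=\big(1+(\nu+r\nu')q_\theta\big)^2+\nu^2|\nabla_Yq_\theta|^2,
\]
and $\nabla_Y^jq_\theta=O(\theta^{2-j})$. Hence $[b]_0=O(\theta^2)$ and $[b]_1=O(\theta)$.

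We fix $\theta$ once and for all, so small that $[b]_0\leq C_0$, $[b]_1\leq1$, $\pa_r\phi\geq1/2$ and $|\phi/r-1|\leq1/10$, and so that $\zeta$ are normal coordinates on $|\zeta|\leq2\theta$. Every $[b]_j$ is then bounded independently of $R,Z$.

\emph{The width of the beam.} Define $\gamma,w,\tau$ by
\[
r\gamma'=\nu\gamma,\quad \gamma=\delta\ \text{for}\ r\leq R,\qquad w=r\gamma,\qquad \tau(r)=\int_R^rw^{-2}\,dr'.
\]
Thus $\gamma$ is the angular width of the beam and $w$ is its actual width. Since $\log Z$ is the midpoint of $\log R$ and $\log(Z^2/R)$, we have $\int\nu\,dr/r=0$. So $\gamma=\delta$ on both sides of $J$. On $J$ we have $\gamma\leq C\delta\max(R/r,rR/Z^2)$, and therefore
\begin{equation}\label{eq:gamma}
\int_{R/2}^{8Z^2/R}\gamma^2\,\frac{dr}r\leq C\delta^2 .
\end{equation}

If $Z=2R$, then $\gamma\geq\delta/8$, so $\tau(\infty)\leq64/(\delta^2R)<1$ for large $R$. On $[2R,Z]$ we have $w\leq2\delta R$, so $\tau(\infty)\to\infty$ as $Z\to\infty$. By continuity we can choose $Z=Z(\delta,R)$ with
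\[
\tau(\infty)=1.
\]
This defines $b^{\delta,R}=b$.

For $r\geq R/8$ we then have $|\tau|\leq1$. Since $0\leq rw'/w\leq2$, we get $rw(r)^{-2}\leq16\int_r^{2r}w^{-2}\leq32$. Thus
\begin{equation}\label{eq:tau}
|r\tau'|+|r^2\tau''|\leq C,\qquad r\geq R/8.
\end{equation}

\emph{The approximate solution.} For $\xi\in\RR^d$ let
\[
f(s,\tau,\xi)=\re\int_0^\infty e^{-i\sigma s}(-i\sigma)^{-1}\big(e^{-i\tau|D|^2/(2\sigma)}\hat F(\sigma)\big)(\xi)\,d\sigma .
\]
This function and its $\tau$-derivatives are Schwartz in $(s,\xi)$, uniformly for $|\tau|\leq1$. It satisfies
\begin{equation}\label{eq:parax}
2f_{s\tau}=\sum_j\pa_{\xi_j}^2f,\qquad f_s|_{\tau=0}=F,\qquad f_s|_{\tau=1}=SF.
\end{equation}
Let $\chi_1\in C_c^\infty((1/4,2))$ be $1$ on $[1/2,3/2]$. With $\xi=\zeta/\gamma(r)$ and $\tilde\chi=\chi(2\zeta/\theta)$, put
\[
a=w^{-d/2}f(s,\tau(r),\xi)\,\tilde\chi,\qquad v=\chi_1(r/t)\,a(t-\phi,r,\zeta),\qquad t\geq R/2.
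\]
We write $\cO(c)$ for a function bounded, for every $k$, by a constant times $c\,w^{-d/2}\langle s\rangle^{-k}\langle\xi\rangle^{-k}$. The constants may depend on $F$ and $k$, but not on $\delta$ or $R$. By \eqref{eq:tau}, $\pa_r^ja=\cO(r^{-j})$ for $j\leq2$, and the same holds for $a_s$.

On $|\zeta|<\theta$, which contains the support of $a$, we have $\pa_rb=O(|\zeta|^2/r)$ and $\pa_\zeta b=O(|\zeta|)$, and
\[
\nabla\phi=(1+O(|\zeta|^2))\pa_r+\frac\nu r\,\zeta\cdot\pa_\zeta,\qquad L\phi=\frac{d(1+\nu)}r+O(|\zeta|^2/r).
\]
The error terms vanish for $r\notin J$. Now $\pa_r+r^{-1}\nu\zeta\cdot\pa_\zeta$ annihilates $\xi$, and $2\pa_r+d(1+\nu)/r$ annihilates $w^{-d/2}$. Also $|\zeta|=\gamma|\xi|$. Finally, $|\zeta|\geq\theta/2$ where $\tilde\chi$ is not locally constant, so $\zeta\cdot\pa_\zeta\tilde\chi=O(|\zeta|^2)$. Hence
\begin{equation}\label{eq:transp}
(2\nabla\phi\cdot\nabla+L\phi)a_s=2w^{-2-d/2}f_{s\tau}\,\tilde\chi+1_J(r)\,\cO(\gamma^2/r).
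\end{equation}

In normal coordinates $\Div_Y\nabla_Y=\sum\pa_{\zeta_j}^2+O(|\zeta|^2)\pa_\zeta^2+O(|\zeta|)\pa_\zeta$. Each $\zeta$-derivative of $f$ costs a factor $\gamma^{-1}$, and each factor $|\zeta|$, or derivative of $\tilde\chi$, compensates for one such factor. Therefore
\begin{equation}\label{eq:La}
La=w^{-2-d/2}\sum_j\pa_{\xi_j}^2f\,\tilde\chi+\cO(r^{-2}).
\end{equation}
By \eqref{eq:parax} the main terms of \eqref{eq:transp} and \eqref{eq:La} cancel in \eqref{eq:wkb}. Where $\chi_1'(r/t)\neq0$ we have $|t-\phi|\geq t/4$, so the terms containing derivatives of $\chi_1$ are also $\cO(r^{-2})$.

On $t/4\leq r\leq2t$ the function $\gamma(r)$ is comparable to $\gamma(t)$. A term $\cO(c)$, evaluated at $s=t-\phi$, has $L^2$ norm at most $C\sup c$ on this region. To see this, integrate first in $r$, using $\pa_r\phi\geq1/2$, and then in $\zeta$, using $w^{-d}r^d=\gamma^{-d}$. By \eqref{eq:gamma} we conclude that
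\begin{equation}\label{eq:fres-err}
\int_{R/2}^\infty\|\Box_bv(t)\|\,dt\leq C_F(R^{-1}+\delta^2).
\end{equation}

\emph{The initial and final profiles.} At $t=R/2$, and for $t>8Z^2/R$, we have $\phi=r$ and $\gamma=\delta$ on the support of $v(t)$. Define functions on $\RR\times Y$ by
\[
F^\tau_\delta=\delta^{-d/2}f_s(s,\tau,\zeta/\delta)\,\tilde\chi,\qquad\tau=0,1.
\]
Fix $\delta$. On $[R/8,R]$ we have $\tau(r)=O(1/R)$, so $\|\pa v(R/2)-E_{R/2}F_\delta^0\|\to0$ as $R\to\infty$. Since $\tau(\infty)=1$, also $\|\pa v(t)-E_tF^1_\delta\|\to0$ as $t\to\infty$.

The Riemannian density and $\tilde\chi$ both equal $1$ at $\zeta=0$. So by dominated convergence $\|F_\delta^0-D_\delta F\|$ and $\|F^1_\delta-D_\delta SF\|$ tend to $0$ as $\delta\to0$. Lemma~\ref{lem:transfer} and \eqref{eq:fres-err} complete the proof.
\end{proof}

The last lens turns rays around. It is the only one for which we need $C_1>1$.

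\begin{prop}\label{prop:loop}
There are a shell $b^*$ with $[b^*]_0\leq C_0$ and $[b^*]_1\leq C_1$, a number $t_0>0$, and a diffeomorphism $\kappa:K\to K'$ between disjoint non-empty open subsets of $Y$, with the following property. If $u$ solves $\Box_{h+b_R^*}u=0$ with data $\psi$, then for every $a\in L^2((0,\infty);L^2(K))$,
\[
\limsup_{R\to\infty}\|\pa_tu(Rt_0)\|\leq C\|\cR_h\psi-(a-\kappa_*\bar a)\|,
\]
where $C$ depends only on $n$ and $\max(\sup|h|,C_0)$.
\end{prop}

\begin{proof}
\emph{The central ray.} Let $\alpha:\RR\to[0,\pi]$ be smooth and non-decreasing, with $\alpha(\rho)=0$ exactly for $\rho\leq0$, and with $\alpha(\rho_1-\rho)=\pi-\alpha(\rho)$. Taking $\rho_1$ large we can arrange $\sup\alpha'<C_1-1$. Let $y(\vartheta)$ be a unit speed geodesic of $Y$. Consider the curve $(r(\rho),y(\vartheta(\rho)))$ in the cone, where
\[
\log r=\log2+\int_0^\rho\cos\alpha,\qquad\vartheta=\int_0^\rho\sin\alpha .
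\]
It lies in an immersed totally geodesic surface with the flat metric $dr^2+r^2d\vartheta^2$. Its arclength element is $r\,d\rho$, and its curvature is $(\alpha'+\sin\alpha)/r$.

The curve goes out radially from $r=0$ to $r=2$, stays in $r>2$ for $0<\rho<\rho_1$, and returns radially to $r=0$. By slightly rescaling the argument of $\alpha$ we make the directions of the two radial pieces distinct. As $n\geq3$, a $C^2$-small perturbation in $r>2$ removes all self-intersections. We obtain an embedded unit speed curve $c:(0,2t_0)\to(0,\infty)\times Y$ with
\begin{equation}\label{eq:curv}
\sup r\,|\nabla_{\dot c}\dot c|<C_1 .
\end{equation}

\emph{The metric.} In a tubular neighborhood of $c$ let $\phi_0$ be the parameter of the nearest point of $c$. Along the first radial piece $r-\phi_0$ vanishes to second order, and along the last one so does $2t_0-r-\phi_0$. Patching these functions with a partition of unity, we get a smooth $\phi$ near $c$ with $\nabla\phi=\dot c$ on $c$. Near the parts of $c$ in $r\leq3/2$ we can take $\phi=r$ and $\phi=2t_0-r$ respectively.

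The function $\tilde b=\log|\nabla\phi|$ vanishes on $c$, and identically near the two parts just mentioned. On $c$,
\[
\nabla\tilde b=\nabla_{\nabla\phi}\nabla\phi=\nabla_{\dot c}\dot c .
\]
Let $\varrho$ be the distance to $c$. For small $\ep>0$ put $b^*=\tilde b\,\eta(\log\varrho/\log\ep)$, extended by zero. The cutoff is $1$ for $\varrho\leq\ep^2$ and $0$ for $\varrho\geq\ep$, and its gradient is $O(1/(\varrho|\log\ep|))$. Since $|\tilde b|\leq C\varrho$,
\[
[b^*]_0\leq C\ep,\qquad[b^*]_1\leq\sup r|\nabla_{\dot c}\dot c|+C\ep+C/|\log\ep| .
\]
By \eqref{eq:curv} we can fix $\ep$ so that the required bounds hold. Near $c$ we have $|\nabla\phi|=e^{b^*}$.

\emph{The standing wave.} Let $K$ be a small neighborhood of the initial direction of $c$. The gradient lines of $\phi$ with initial direction in $K$ stay near $c$ and end radially. This defines $\kappa:K\to K'$, and $K\cap K'=\emptyset$ if $K$ is small.

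Let $v_+$ be given by \eqref{eq:go}, for $R/2\leq t\leq2Rt_0-R/2$. Its support at time $t$ has volume $O(R^d)$, and $La=O(R^{-d/2-2})$ there. So $\|\Box_{b_R^*}v_+(t)\|=O(R^{-2})$. The same bound holds for
\[
v(t)=v_+(t)+v_+(2Rt_0-t),
\]
and $\pa_tv(Rt_0)=0$. For $t$ near $R/2$, \eqref{eq:flux} gives
\[
v=r^{-d/2}\big(f(t-r,y)+(\kappa_*f)(r-t,y)\big).
\]
Thus $\|\pa v(R/2)-E_{R/2}F\|\to0$, where $F(s)=f_s(s)-\kappa_*f_s(-s)$. In other words $\hat F=a-\kappa_*\bar a$ with $a=\widehat{f_s}$. For these $a$ the claim follows from \eqref{eq:transfer} at $t=Rt_0$, and they are dense.
\end{proof}

\section{The radiation field and proof of the main theorem}\label{sec:proof}

We begin by choosing the constants. Let $\mathcal P$ be a countable dense subset of $C^\infty(Y;\RR)$. List the countably many sequences $([b^p]_j)_j$, $p\in\mathcal P$, of Lemma~\ref{lem:plate}, together with the two sequences $(c_j)_j$ of Lemma~\ref{lem:dil}. The cutoffs $\chi_\ell=1-\eta(\ell^{-1}\log r)$, $\ell\geq1$, satisfy $[\chi_\ell]_i\leq e_i/\ell$ for $i\geq1$, with suitable constants $e_i$. For $j\geq2$ choose $C_j$ inductively, larger than each of the following:
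\begin{enumerate}
\item[(a)] $[b^*]_j$ and $\sup_{\delta,R}[b^{\delta,R}]_j$;
\item[(b)] the $j$th terms of the first $j$ sequences in the list;
\item[(c)] $\sum_{i=1}^j\binom jie_iC_{j-i}$.
\end{enumerate}

By (a), the shells $b_R^*$ and $b^{\delta,R}$ lie in $\cB$. By (b), each listed sequence is bounded by a constant multiple of $(C_j)$. Hence $R^{-1}b_R^p\in\cB$ for $p\in\mathcal P$ and $R$ large, and $b_R^\ell\in\cB$ for $\ell$ large. By (c) and the Leibniz rule there is $c>0$ such that $(1+c/\ell)^{-1}\chi_\ell h\in\cB$ for all $h\in\cB$. So \emph{the compactly supported elements are dense in $\cB$}. Note finally that a sum of shells in $\cB$ with disjoint supports lies in $\cB$.

\subsection{Proof of the main theorem from a refocusing statement}

On an asymptotically conic space half the energy of a wave is eventually kinetic \cite{Ba}. We show that a distant shell can remove almost all the kinetic energy at one late time.

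\begin{prop}\label{prop:refocus}
Let $h,f_1,\ldots,f_m\in C_c^\infty(M;\RR)$, $\rho>1$ and $\ep>0$. There are a shell $b\in\cB$ supported in $\{r>\rho\}$, and $t>\rho$, such that the solutions $u_i$ of $\Box_{h+b}u_i=0$ with data $(f_i,0)$ satisfy $\|\pa_tu_i(t)\|<\ep$ for $i=1,\ldots,m$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) given Proposition~\ref{prop:refocus}]
Let $f_1,f_2,\ldots\in C_c^\infty(M;\RR)$ be dense in the real space $H^1(M)$. For $m\geq1$ consider two conditions on $h$:
\begin{enumerate}
\item[($A_m$)] At some time $t_m>m$, the waves with data $(f_i,0)$, $i\leq m$, satisfy $\|\pa_tu(t_m)\|<1/m$.
\item[($B_m$)] At some time $T_m'>m$, the waves with data $(f_i,0)$ and $(0,f_i)$, $i\leq m$, satisfy $\|\pa u(T_m')\|_{L^2(\{r\leq m\})}<1/m$.
\end{enumerate}
A wave with data in $\cD$ is smooth and compactly supported on bounded time intervals. By \eqref{eq:energy}, $\pa u(t)$ therefore depends continuously on $h\in\cB$. So both conditions define open subsets of $\cB$.

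These subsets are dense. Indeed, by \eqref{eq:rad} every compactly supported $h$ satisfies $(B_m)$. By Proposition~\ref{prop:refocus} with $\rho\to\infty$, every compactly supported $h\in\cB$ is a limit of elements of $\cB$ satisfying $(A_m)$. By Baire's theorem all the conditions hold on a dense $G_\delta$ set.

Let $h$ lie in this set. Then $\sin(t_m\Lambda)\Lambda f_i\to0$ for each $i$. As $M$ has infinite volume, $\Lambda$ is injective, so the $\Lambda f_i$ span a dense subspace of $L^2(M,dg)$. Hence $\sin(t_m\Lambda)\to0$ strongly. Since $|e^{-2ix}-1|=2|\sin x|$, we get $e^{-2it_m\Lambda}\to\Id$ strongly. This is the first half of \eqref{eq:rec}, with $T_m=2t_m$. The second half follows from $(B_m)$ by density.

By the Riemann--Lebesgue lemma the first half of \eqref{eq:rec} excludes absolutely continuous spectrum. The second half excludes eigenvalues. Finally, $(M,g)$ contains arbitrarily large balls on which $g$ is arbitrarily close in $C^1$ to a Euclidean metric. Cutting off plane waves in these balls gives Weyl sequences, so the spectrum is $[0,\infty)$.
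\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fail}]
By Stone's formula, a finite supremum would make the spectrum in $I$ absolutely continuous, and hence empty. But $I$ lies in the spectrum.

If $u$ is a finite energy wave, then $\pa u(T_m+t)\to\pa u(t)$ in $L^2$, uniformly in $t$. This gives the statement on the local energy. If $u\in L^p([0,\infty);L^q)$ with $p<\infty$, then $u(T_m+\cdot)\to0$ in distributions on $(0,\infty)\times M$, and so $\pa u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv} given Proposition~\ref{prop:refocus}]
Let $\cB_m$, with constants $C_j^{(m)}$, be the set constructed above for $C_0=1/m$ and $C_1=1+1/m$. Start with $h_0=0$. Given $h_{m-1}$, Proposition~\ref{prop:refocus} provides a shell $b_m\in\cB_m$, supported in $\{r>\rho_m\}$, such that $h_m=h_{m-1}+b_m$ satisfies $(A_m)$. Being compactly supported, $h_m$ also satisfies $(B_m)$.

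We choose $\rho_m\geq m$ so large that $\omega\geq\max_{j\leq m}C_j^{(m)}$ on $[\rho_m,\infty)$, and so large that $\{r\geq\rho_m\}$ meets neither $\supp h_{m-1}$ nor the supports of the waves in $(A_k)$, $(B_k)$, $k<m$, up to the times chosen there. Then $h=\sum b_m$ has the stated bounds and satisfies every $(A_m)$ and $(B_m)$. The conclusion follows as above.
\end{proof}

\subsection{Reduction of Proposition~\ref{prop:refocus} to Theorem~\ref{thm:univ}}

Let $\psi_i=(f_i,0)$, and let $a_i\in L^2((0,\infty);L^2(Y))$ represent $\cR_h\psi_i$. Let $\Gamma_{ij}(\sigma)=\langle a_i(\sigma),a_j(\sigma)\rangle$. The energy scalar product of $U(t)\psi_i$ and $\psi_j$ is
\[
\langle\cos(t\Lambda)\Lambda f_i,\Lambda f_j\rangle_{L^2(M,dg)}=2\pi\re\int_0^\infty e^{-i\sigma t}\Gamma_{ij}(\sigma)\,d\sigma .
\]
This is even in $t$, so the sine transform of $\im\Gamma_{ij}\in L^1$ vanishes. Thus $\Gamma(\sigma)$ is a \emph{real} non-negative matrix for almost every $\sigma$.

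Take $K,\kappa$ from Proposition~\ref{prop:loop}, and real orthonormal functions $\varphi_1,\ldots,\varphi_m\in L^2(K)$. Put
\[
a_i'(\sigma)=\sum_j\big(\Gamma(\sigma)^{1/2}\big)_{ij}\frac{\varphi_j-\kappa_*\varphi_j}{\sqrt2}.
\]
Since $\Gamma^{1/2}$ is real, each $a_i'$ has the form $a-\kappa_*\bar a$. Since $K\cap K'=\emptyset$, the Gram matrix of the $a_i'(\sigma)$ is again $\Gamma(\sigma)$.

Hence there is $G\in\cU$ with $Ga_i=a_i'$ for all $i$. To construct it, append a fixed orthonormal basis of $L^2(Y)$ to each of the lists $(a_i(\sigma))$ and $(a_i'(\sigma))$. Apply the Gram--Schmidt process to both, discarding zero vectors. This gives two orthonormal bases which depend measurably on $\sigma$, and we let $G(\sigma)$ map the first to the second.

We may assume that $\supp h\subset\{r<\rho\}$. Given $\ep'>0$, Theorem~\ref{thm:univ} provides a shell $b'\in\cB$, supported in $\{r>\rho\}$, with $\|\cR_{h+b'}\psi_i-a_i'\|<\ep'$. Apply Proposition~\ref{prop:loop} to $h+b'$. Its constant does not depend on $b'$, because $\sup|h+b'|\leq\max(\sup|h|,C_0)$. So for $\ep'$ small and then $R$ large, $b=b'+b_R^*$ and $t=Rt_0$ have the required properties. \qed

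\subsection{A commutator computation and the proof of Theorem~\ref{thm:univ}}

Call $G\in\cU$ \emph{attainable} if the conclusion of Theorem~\ref{thm:univ} holds for it, for all $h$, $\psi_i$, $\rho$ and $\ep$. The attainable elements form a strongly closed subset of $\cU$. They are also closed under products, since one can place the second shell beyond the first.

By Lemma~\ref{lem:plate}, $e^{i\sigma p}$ is attainable for $p\in\mathcal P$. Taking limits almost everywhere, it is attainable for every real measurable $p$. By Lemma~\ref{lem:dil}, $D_\delta$ is attainable whenever $\delta$ is an integer power of $2$.

Next, $S$ is attainable. We may assume that $\supp h\subset\{r<\rho\}$. Choose $\hat F_i\in C_c^\infty((0,\infty)\times\RR^d)$ with $\|\cR_h\psi_i-F_i\|<\ep$, and then $\delta=2^{-k}$ with $e_{F_i}(\delta)<\ep$ for all $i$. Now add three shells, each beyond the previous one. The first realizes $D_\delta$ up to an error $\ep$. The second is $b^{\delta,R}$ with $R$ large. The third realizes $D_\delta^{-1}$ up to an error $\ep$. By Proposition~\ref{prop:fresnel} the resulting radiation fields are within $C\ep$ of $S\cR_h\psi_i$, with $C$ independent of $\ep$.

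The Schwartz kernel of $S$ is $(\sigma/2\pi i)^{d/2}e^{i\sigma|\zeta-\zeta'|^2/2}$. So the attainable operator
\[
\mathcal F=e^{-i\sigma|\zeta|^2/2}\,S\,e^{-i\sigma|\zeta|^2/2}
\]
has kernel $e^{-i\pi d/4}(\sigma/2\pi)^{d/2}e^{-i\sigma\zeta\cdot\zeta'}$. It is a multiple of a rescaled Fourier transform, and $\mathcal F^8=\Id$. Thus $\mathcal F^{-1}$ is attainable, and so is $\mathcal F^{-1}e^{i\sigma p(\zeta)}\mathcal F=e^{i\sigma p(D/\sigma)}$. Theorem~\ref{thm:univ} now follows from the next lemma.

\begin{lemma}\label{lem:dense}
The group generated by $e^{i\sigma p(\zeta)}$ and $e^{i\sigma p(D/\sigma)}$, with $p\in L^\infty(\RR^d)$ real, is strongly dense in $\cU$.
\end{lemma}

\begin{proof}
It suffices to prove this with $\sigma$ restricted to a compact interval $I\subset(0,\infty)$. Let $\cM$ be the von Neumann algebra of bounded measurable families of operators on $L^2(\RR^d)$, acting on $L^2(I;L^2(\RR^d))$. Let $\cG$ be the strong closure of our group in the unitary group of $\cM$, and put
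\[
\fg=\{A=A^*\in\cM:\ e^{itA}\in\cG\ \text{for all}\ t\in\RR\},\qquad\fg_{\mathbb C}=\fg+i\fg .
\]
By the Lie product and commutator formulas, $\fg$ is a real vector space closed under $i[\cdot,\cdot]$. So $\fg_{\mathbb C}$ is a complex Lie algebra.

Strong convergence of self-adjoint operators implies strong convergence of their resolvents, and hence of their exponentials. So $\fg$ is strongly closed. Being convex, it is closed in the weak operator topology. The same is then true of $\fg_{\mathbb C}$, as taking adjoints is weakly continuous. Every unitary in $\cM$ is $e^{iA}$ with $A=A^*\in\cM$. It therefore suffices to show that $\fg_{\mathbb C}=\cM$.

For $z=(\alpha,\beta)\in\RR^{2d}$ let $W(z)=\exp(i(\alpha\cdot\zeta+\beta\cdot D/\sigma))$. With $\{z,z'\}=\alpha\cdot\beta'-\alpha'\cdot\beta$ we have $W(z)W(z')=e^{-i\{z,z'\}/(2\sigma)}W(z+z')$, and so
\begin{equation}\label{eq:weyl}
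[W(z),W(z')]=-2i\sin\Big(\frac{\{z,z'\}}{2\sigma}\Big)W(z+z').
\end{equation}
Taking $p$ to be sines and cosines shows that $\sigma W(\alpha,0)$ and $\sigma W(0,\beta)$ lie in $\fg_{\mathbb C}$. Hence so does
\[
\big[[\sigma W(\alpha,0),\sigma W(0,\beta)],\sigma W(0,-\beta)\big]=2\sigma^3\Big(1-\cos\frac{\alpha\cdot\beta}\sigma\Big)W(\alpha,0).
\]

The functions $\sigma^3(1-\cos(t/\sigma))$, $t\in\RR$, span a weak-$*$ dense subspace of $L^\infty(I)$. Indeed, suppose $k\in L^1(I)$ annihilates all of them. Letting $t\to\infty$ gives $\int k\sigma^3\,d\sigma=0$. Then the cosine transform of $k\sigma^3\,d\sigma$ in the variable $1/\sigma$ vanishes, so $k=0$.

Weak-$*$ convergence of $\mu\in L^\infty(I)$ implies weak operator convergence of $\mu W(z)$. Hence $\mu W(\alpha,0)\in\fg_{\mathbb C}$ for all $\mu\in L^\infty(I)$ and $\alpha\neq0$. Commuting with $\sigma W(0,\beta)$ and using \eqref{eq:weyl}, we get
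\[
\mu\,\sigma\sin\Big(\frac{\alpha\cdot\beta}{2\sigma}\Big)W(\alpha,\beta)\in\fg_{\mathbb C}.
\]
If $\alpha\cdot\beta\neq0$, the sine has only finitely many zeros in $I$, so its multiples are weak-$*$ dense in $L^\infty(I)$. Thus $\mu W(\alpha,\beta)\in\fg_{\mathbb C}$ for all $\mu$ when $\alpha\cdot\beta\neq0$. By strong continuity this holds for all $(\alpha,\beta)$.

The operators $\mu W(z)$ span a unital $*$-algebra. An operator in its commutant commutes with $L^\infty(I)$, so it is a family $T(\sigma)$. For almost every $\sigma$, $T(\sigma)$ commutes with $W(z)$ for all rational $z$, and hence is scalar, the Schr\"odinger representation being irreducible. So the commutant is $L^\infty(I)$ and the bicommutant is $\cM$. By von Neumann's bicommutant theorem, $\fg_{\mathbb C}=\cM$.
\end{proof}

This completes the proof of Theorem~\ref{thm:univ}, hence of Proposition~\ref{prop:refocus}, and hence of Theorems~\ref{thm:main}(ii) and \ref{thm:conv}.

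\section{Below the threshold}\label{sec:below}

Finally we prove Theorem~\ref{thm:main}(i). The hypothesis gives $1+r\pa_rh\geq c>0$ for large $r$. Below, $c$ denotes various positive constants.

On $L^2(M,dg_0)$ the Laplacian $\Delta_g$ is unitarily equivalent to
\[
P=e^{nh/2}\Delta_ge^{-nh/2}=-\Div(e^{-2h}\nabla)+V,
\]
with domain $H^2(M)$, where $V$ is a real symbol of order $-2$. Let $X=\eta(r)r\pa_r$ and $A=-i(X+\frac12\Div X)$. Up to a second order operator with compactly supported coefficients,
\[
i[P,A]=-\Div\big(2e^{-2h}(1+r\pa_rh)\nabla\big)-r\pa_rV .
\]
The group $e^{itA}$ preserves $H^2(M)$, with locally uniform bounds. The first and second commutators of $P$ with $A$ are bounded from $H^2$ to $L^2$. For each compact interval $I\subset(0,\infty)$ the formula above gives
\[
1_I(P)\,i[P,A]\,1_I(P)\geq c\,1_I(P)+\text{a compact operator}.
\]
Under these three conditions Mourre's theorem \cite{Mou} states that $P$ has no singular continuous spectrum in the interior of $I$.

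It remains to exclude eigenvalues, for which we follow Kato's method \cite{Ka}. Zero is not an eigenvalue, as the volume is infinite. Let $u\in H^2(M)$ be real with $\Delta_gu=\lambda u$, $\lambda>0$. Put $s=\log r$ and $f=(re^h)^{(n-2)/2}u$. With primes denoting $s$-derivatives,
\[
f''+\Div_Y\nabla_Yf+Qf=0,
\]
where $Q-\lambda r^2e^{2h}$ is bounded together with its derivatives. So $Q'\geq ce^{2s}$ for $s\geq s_0$, say.

With norms taken in $L^2(Y)$, let
\[
N=\|f\|^2,\qquad\cE=\|f'\|^2-\|\nabla_Yf\|^2+\langle Qf,f\rangle .
\]
Both are integrable in $s$ because $u\in H^1(M)$, and $\cE'=\langle Q'f,f\rangle\geq0$ for $s\geq s_0$. Hence
\begin{equation}\label{eq:E}
-\cE(s)\geq ce^{2s}\int_s^\infty N\,ds',\qquad s\geq s_0 .
\end{equation}
For $k>0$ let $f_k=e^{ks}f$ and
\[
\cE_k=\|f_k'\|^2-\|\nabla_Yf_k\|^2+\langle(Q+k^2)f_k,f_k\rangle=e^{2ks}(\cE+kN'+2k^2N).
\]
Then $\cE_k'=4k\|f_k'\|^2+\langle Q'f_k,f_k\rangle\geq0$ for $s\geq s_0$.

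Suppose $N(s_1)>0$ for some $s_1\geq s_0$. Choose $k$ with $\cE_k(s_1)>0$. For $s\geq s_1$ we then have
\[
N'+2kN>-\cE/k\geq0 .
\]
So $e^{2ks}N$ increases, and \eqref{eq:E} gives $-\cE\geq ce^{2s}N/(2k)$. Therefore $N'\geq(ce^{2s}/(2k^2)-2k)N>0$ for large $s$, which contradicts the integrability of $N$. Thus $u$ vanishes for large $r$, and $u=0$ by unique continuation.

The spectrum is therefore purely absolutely continuous, and $U(t)\to0$ weakly. On data with spectral support in a compact subinterval of $(0,\infty)$, the restriction of $\pa u$ to a compact set is a compact operator, by elliptic regularity. So the local energy of such waves tends to $0$. These data are dense in the energy space, which completes the proof. \qed

\end{document}
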